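# The Bernstein problem in the Heisenberg group for surfaces of Sobolev class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garofalo and Pauls proved that a complete $C^2$ $H$-minimal graph over a plane in $\mathbb H^1$ has seed curves of constant curvature. We extend this theorem to area-stationary graphs of continuous $W^{1,2}$ functions for which the reciprocal of the length of the horizontal normal is locally integrable. Weak $L^1$ is not enough. No stability or minimizing property is assumed. We also classify the entire stationary intrinsic graphs of class $C^0\cap W^{1,2}_{loc}$, where the exponent $2$ is optimal, and show that the stable ones are exactly the developable ones.

## 1. Introduction

Bernstein's theorem says that an entire minimal graph in $\mathbb R^3$ is a plane. Regularity plays no role in that statement, because weak solutions of the minimal surface equation are smooth. In the Heisenberg group the equation has no smoothing effect, and the answer to the Bernstein problem depends on the class in which it is posed. Our aim is to find how far the classification of smooth graphs extends.

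We realize $\mathbb H^1$ as $\mathbb R^3$ with the product $(x,y,t)\circ(x',y',t')=(x+x',y+y',t+t'+\frac12(xy'-x'y))$. The left-invariant fields and the contact form are
$$X_1=\partial_x-\tfrac y2\partial_t,\qquad X_2=\partial_y+\tfrac x2\partial_t,\qquad T=\partial_t,\qquad \theta=dt+\tfrac12(y\,dx-x\,dy).$$
We declare $X_1,X_2,T$ orthonormal. Let $S$ be a surface with unit normal $\nu=\nu_1X_1+\nu_2X_2+\nu_3T$ and Riemannian area $\sigma$. Its *angle function* and *horizontal area* are
$$W=\sqrt{\nu_1^2+\nu_2^2},\qquad d\sigma_H=W\,d\sigma .$$
The zeros of $W$ are the *characteristic points*. Elsewhere we put
$$Z=Z_1X_1+Z_2X_2=\frac{-\nu_2X_1+\nu_1X_2}{W},\qquad \alpha=-\frac{\nu_3}{W}.$$
A $C^2$ surface is *$H$-minimal* if its horizontal mean curvature vanishes off the characteristic locus. Equivalently, the integral curves of $Z$ are straight.

The main theorem of Garofalo and Pauls [GP] concerns complete connected $C^2$ $H$-minimal graphs over an arbitrary plane. It states that their seed curves, the orthogonal trajectories of the projection of $Z$ to the $xy$-plane, are lines or circles. Cheng, Hwang, Malchiodi and Yang [CHMY] classified the entire graphs over the $xy$-plane, and Cheng and Hwang [CH] those over any plane. Stable $C^2$ surfaces were then treated in [BSV], [DGNP], [HRR].

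All these results rest on the fact that the surface is ruled. Below $C^2$, this has been deduced from the first variation for non-characteristic $C^1$ surfaces [CHY2], [GaR] and for Lipschitz intrinsic graphs [NS], [GiR]. The closest work to ours is that of Nicolussi Golo, Serra Cassano and Vedovato [NSV]. They treat intrinsic graphs in $W^{1,q}_{loc}$, $q>4$, with exponentially integrable vertical derivative. These proofs start from a flow of $Z$. We work in a class where no flow is available in advance.

Put $\tau=t+xy/2$. In the coordinates $(y,\tau,x)$ one has $X_1=\partial_x$, and a surface $x=f(y,\tau)$ is called an *intrinsic graph*.

**Definition 1.1.** Let $U\subset\mathbb H^1$ be open. A *Sobolev surface* in $U$ is a relatively closed two-sided topological surface $S$ which, near each point and in suitable smooth coordinates $(w,w_3)\in D\times I$, is a graph $w_3=g(w)$ with $g\in C^0(D)\cap W^{1,2}(D)$. The chart is *Euclidean* if the coordinates are affine. It is *intrinsic* if they are $(y,\tau,x)$ after a rotation about the $t$-axis.

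Every Lipschitz surface is covered by Euclidean charts. The measure $\sigma$ and the normal $\nu$ are those of the locally defined sets of finite perimeter $\{w_3<g\}$.

**Definition 1.2.** Let $S$ be a Sobolev surface with $W>0$ a.e. It is *$H$-minimal* if the first variation of $\sigma_H$ vanishes along all smooth horizontal vector fields compactly supported in $U$. It is *area-stationary* if this holds for all smooth compactly supported fields. It is *stable* if moreover, along each of their flows, the area at time $\epsilon$ decreases by at most $o(\epsilon^2)$.

We begin with a representation theorem, valid in arbitrary charts. Oriented horizontal lines $\ell$ are parametrized by arc length $s$.

**Theorem A.** *A Sobolev surface $S$ in $U$ with $W>0$ a.e. is $H$-minimal if and only if*
$$\sigma_H=\int J_\ell\,ds\;dm(\ell),\tag{1.1}$$
*where $m$ is a measure on the oriented horizontal lines, each $J_\ell\ge0$ is locally absolutely continuous on $\ell\cap U$, and $Z=\ell'$, $J_\ell'=\alpha J_\ell$ a.e. on $\{J_\ell>0\}$. In that case, for a.e. $\ell$, the function $J_\ell$ is a polynomial of degree at most two on each component of $\{J_\ell>0\}$.*

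These components are segments contained in $S$, and we call them *rules*. A rule may end inside $U$. The next theorem gives a sharp condition under which the segments continue. A *chord* of $U$ is a component of $\ell\cap U$, with $\ell$ a horizontal line.

**Theorem B.** *Let $S$ be an $H$-minimal Sobolev surface in $U$ such that*
$$1/W\in L^1_{loc}(S,\sigma).\tag{1.2}$$
*Suppose that each point has either an intrinsic chart, or a Euclidean chart in which $S$ is area-stationary. Then $S$ is a union of chords of $U$.*

Condition (1.2) is automatic in intrinsic charts. It allows characteristic points, and every plane satisfies it. Our main result is the following.

**Theorem C (of Bernstein type).** *Let $S\subset\mathbb H^1$ be a closed connected set which is a continuous graph over an open subset of some plane. Assume that near each point one of the following holds:*

1. *$S$ is an area-stationary Sobolev surface, with a Euclidean or intrinsic chart, and satisfies (1.2);*
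2. *$S$ is $C^2$ and $H$-minimal.*

*Then $S$ is a plane or, after a left translation and a rotation about the $t$-axis, one of the surfaces*
$$x=y\,G(t),\qquad t=h(y)-\tfrac12xy,\tag{1.3}$$
*with $G$, $h$ continuous on an open interval.*

*In particular, consider entire graphs over a plane of functions in $C^0\cap W^{1,2}_{loc}$. Those which are area-stationary and satisfy (1.2) are, up to these motions, exactly the planes and the surfaces $x=yG(t)$ with $G\in W^{1,2}_{loc}(\mathbb R)$ nondecreasing.*

The seed curves of planes and of the surfaces (1.3) are circles or lines. Thus the theorem of [GP] is the case in which (2) holds everywhere. By Example 3.3, one cannot replace $L^1$ by weak $L^1$ in (1), nor $C^2$ by $C^{1,1}$ in (2). By Example 3.4, one cannot replace area-stationarity by $H$-minimality in (1). We do not know whether the Sobolev exponent can be lowered for Euclidean graphs satisfying (1.2).

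For intrinsic graphs we do obtain the optimal exponent. Write $B=f_y+ff_\tau$. As in [NS], [NSV], we call $f$ *stationary* if the first variation of $\int\sqrt{1+B^2}$ along $f+\epsilon\varphi$ vanishes for all $\varphi\in C_c^\infty$. We call it *stable* if also the second variation is nonnegative. A *covering chain* is a family of polynomials $\gamma(y)$ of degree at most two, totally ordered by pointwise comparison, whose graphs cover the $(y,\tau)$-plane.

**Theorem D.** *The stationary functions in $C^0(\mathbb R^2)\cap W^{1,2}_{loc}(\mathbb R^2)$ are exactly those given by*
$$f(y,\gamma(y))=\gamma'(y),\qquad\gamma\in\mathcal C,\tag{1.4}$$
*where $\mathcal C$ is an arbitrary covering chain. This fails in $W^{1,p}_{loc}$ for every $p<2$.*

**Theorem E.** *For $f$ as in Theorem D one has $B_\tau\in L^1_{loc}$ and $2B_\tau\ge f_\tau^2$. The function $f$ is stable if and only if equality holds a.e. This happens if and only if its graph is developable, meaning that the Euclidean tangent plane is constant along almost every rule.*

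Theorem E contains the rigidity theorems of [NS] and [NSV], and it accounts for the non-planar stable examples of [NS]. Together with Theorem C it gives the following extension of the main theorem of [DGNP].

**Corollary F.** *A stable entire graph over a plane, of class $C^0\cap W^{1,2}_{loc}$ and satisfying (1.2), is a plane.*

The proof of Theorem A depends on a chain rule for planar $L^2$ vector fields. The use of stream functions and of Moore's triod theorem in this context comes from Alberti, Bianchini and Crippa [ABC]. See also [BiG] for bounded fields, and [BB] for disintegration along non-branching curves. One step in Theorem B is akin to the rigidity of vortices in [JOP]. The description of smooth intrinsic graphs by parabolas, and the reduction of stability to an inequality on each rule, go back to [BSV] and [DGNP].

## 2. The minimal surface equation in weak form

Let $S$ be a Sobolev surface with $W>0$ a.e. On $S$ one has $dx\wedge\theta=-\nu_2\,d\sigma$, $dy\wedge\theta=\nu_1\,d\sigma$ and $d\theta=-dx\wedge dy=-\nu_3\,d\sigma$. Hence
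$$d\varphi\wedge\theta=Z\varphi\,d\sigma_H,\qquad d\theta=\alpha\,d\sigma_H .\tag{2.1}$$
In particular, $d\sigma_H$ is the length of the pair $(dx\wedge\theta,dy\wedge\theta)=(Z_1,Z_2)\,d\sigma_H$.

The Lie derivatives of $dx$, $dy$, $\theta$ along $aX_1+bX_2+cT$ are $da$, $db$ and $dc-a\,dy+b\,dx$. By dominated convergence, the first variation along this field is
$$\int_S Z_1\,d(a\theta)+Z_2\,d(b\theta)+\lambda\wedge dc,\qquad \lambda=Z_1\,dx+Z_2\,dy .$$
Therefore $S$ is $H$-minimal exactly when $\zeta=Z_1$ and $\zeta=Z_2$ satisfy
$$\int_S\zeta\,(Z\varphi+\alpha\varphi)\,d\sigma_H=0\qquad\text{for all }\varphi\in C_c^\infty(U).\tag{2.2}$$
It is area-stationary exactly when, in addition, $d\lambda=0$ weakly on $S$. On a non-characteristic $C^2$ surface both notions reduce to the classical one.

We always choose charts so that $\nu$ points into $\{w_3>g\}$ and $w$ is positively oriented. Let $\Psi:D\to S$ be the graph map, and write $\Psi^*\theta=V_1\,dw_2-V_2\,dw_1$. Then $V\in L^2_{loc}$ and $V\ne0$ a.e. By (2.1) and smooth approximation of $g$,
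$$D\Psi(V)\,dw=Z\,d\sigma_H,\qquad \operatorname{div}V\,dw=\alpha\,d\sigma_H .\tag{2.3}$$
For bounded $\zeta$, equation (2.2) thus means that in every chart
$$\operatorname{div}(\zeta V)=\zeta\operatorname{div}V.\tag{2.4}$$
Indeed, test functions on $D$ extend to $U$ by means of a cutoff in $w_3$. Conversely, bounded compactly supported $W^{1,2}$ functions are admissible in (2.4).

In an intrinsic chart, with $u=f_\tau$, we have
$$V=(1,f),\qquad (Z_1,Z_2)=\frac{(B,1)}{\sqrt{1+B^2}},\qquad \alpha=Z_2u,\qquad dy\,d\tau=Z_2\,d\sigma_H .\tag{2.5}$$
Moreover $d\sigma/W=Z_2(1+B^2+u^2)\,dy\,d\tau$, so (1.2) holds. Stationarity of $f$ is (2.4) for $\zeta=Z_1$.

## 3. Examples

**Example 3.1.** On the plane $t=0$, with $z=(x,y)$, we have $(Z_1,Z_2)=\pm z/|z|$ and $\lambda=\pm d|z|$. Near the origin $W$ is comparable to $|z|$. Equation (2.4) holds off the origin, hence everywhere, since $V$ is locally bounded. So this plane is area-stationary and satisfies (1.2). Every other plane is a left translate of it or is vertical, and has the same properties.

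**Example 3.2.** Let $S=\{x=yG(t)\}$ with $G\in W^{1,2}_{loc}(\mathbb R)$, and put $N=1+y^2G'/2$. The normal is proportional to $(N,-GN,-yG')$. Hence (1.2) means that $y^2G'^2/|N|\in L^1_{loc}(dy\,dt)$.

If $G'\ge0$, this function is at most $2G'$. If $G'<0$ on a set of positive measure, the simple zeros of $N$ make it non-integrable. So (1.2) holds exactly when $G$ is nondecreasing. In that case
$$\theta=N\,dt,\qquad (Z_1,Z_2)=\frac{(G,1)}{\sqrt{1+G^2}},\qquad\lambda=d\big(y\sqrt{1+G^2}\big),$$
and $S$ is area-stationary.

On $t=h(y)-xy/2$, with $h\in W^{1,2}_{loc}$, the normal is proportional to $(0,x-h'(y),1)$. Here (1.2) always fails.

**Example 3.3.** The $C^{1,1}$ entire graph
$$t=-\tfrac12xy-\tfrac12x|x|$$
belongs to a known family of area-minimizers [CHY1], [MSV], [Ri]. Its normal is proportional to $(|x|,x,1)$, and
$$\theta=-|x|\,dx-x\,dy,\qquad \sqrt2\,(Z_1,Z_2)=(-\operatorname{sgn}x,1),\qquad \sqrt2\,\lambda=d(y-|x|).$$
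These formulas show that it is area-stationary and that $1/W$ is locally in weak $L^1$. The horizontal tangent line at a point with $x\neq0$ leaves the surface when it crosses $x=0$. So the surface is not a union of horizontal lines. It is also the intrinsic graph of the stationary function $f=-\operatorname{sgn}(\tau)\sqrt{2|\tau|}$, which lies in $W^{1,p}_{loc}$ for every $p<2$.

**Example 3.4.** The surface $\{t=0,\ y\ge0\}\cup\{y=0,\ t\ge0\}$ is an entire Lipschitz graph satisfying (1.2). Each half-plane satisfies (2.2) for $\zeta=Z_i$, because $\theta$ vanishes along the common edge. The surface is therefore $H$-minimal, but it is not a union of horizontal lines.

## 4. A chain rule for planar vector fields

We use two classical results.

*Smirnov's theorem* ([Sm]; see [BoG] for this planar form). Let $V\in L^1(\mathbb R^2;\mathbb R^2)$ have divergence in $L^1$. There is a measure $\eta$ on oriented rectifiable curves, each a simple arc or a Jordan curve, such that a.e. curve is oriented by $V/|V|$ and
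$$|V|\,dw=\int\mathcal H^1|_c\,d\eta(c),\qquad(\operatorname{div}V)^+dw=\int\delta_{\mathrm{start}(c)}\,d\eta,\qquad(\operatorname{div}V)^-dw=\int\delta_{\mathrm{end}(c)}\,d\eta .$$
Closed curves do not contribute to the last two integrals. We call $\eta$ a *decomposition* of $V$.

*Moore's theorem* [Mo]. A *triod* is a union of three arcs which share one endpoint and are otherwise disjoint. Every disjoint family of triods in the plane is countable.

**Lemma 4.1.** *Let $V\in L^2(\mathbb R^2;\mathbb R^2)$ have compact support. Suppose that $\operatorname{div}V\in L^1$ vanishes a.e. on $\{V=0\}$, and let $\eta$ be a decomposition of $V$. A bounded Borel function $\zeta$ satisfies (2.4) if and only if it is essentially constant on $\eta$-a.e. curve.*

*Proof.* **Step 1: the curves do not branch.** Fix an open disc $\Delta$. A *piece* of a curve $c$ is a component of $c\cap\Delta$.

The curves with no endpoint in $\Delta$ add up to a field parallel to $V$, bounded by $|V|$, and divergence free in $\Delta$. Write it as $\nabla^\perp F$ with $F\in W^{1,2}(\Delta)$. Then $\nabla F\cdot V=0$ a.e. Choose smooth $F_n$ with $\sum\|F_n-F\|_{W^{1,2}}<\infty$, and set
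$$\Lambda_h=\{w\in\Delta:F_n(w)\to h\},\qquad h\in\mathbb R .$$
Since $V\in L^2$, for a.e. $c$ we have
$$\int_{c\cap\Delta}\sum_n\big(|F_n-F|+|\nabla F_n-\nabla F|\big)\,d\mathcal H^1<\infty .$$
On each piece of such a curve the oscillation of $F_n$ tends to zero, and $F_n$ converges at some point. So every piece of a.e. curve lies in a single $\Lambda_h$. The same holds for a decomposition of any bounded multiple of $V$.

The sets $\Lambda_h$ are disjoint, so only countably many contain a triod. On their union $\nabla F=0$ a.e. Hence a.e. curve without endpoints in $\Delta$ has all its pieces in triod-free levels. Among the curves without endpoints in $\Delta$, fix a $\sigma$-compact set of full measure having this property, and call its pieces *leaves*. A leaf is a connected one-manifold without boundary, and it is closed in $\Delta$. We claim:

$(*)$ *A piece which lies in some $\Lambda_h$ and meets a leaf is contained in that leaf.*

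Otherwise the piece contains an arc that meets the leaf only at one of its endpoints. This produces a triod in the level of the leaf. In particular, distinct leaves are disjoint.

We carry out this construction for a countable base of discs. For a.e. curve, each point other than an endpoint then belongs to a piece which is a leaf.

**Step 2: sufficiency.** Suppose that $\zeta$ has essential value $\zeta_c$ on a.e. $c$. Then
$$\operatorname{div}(\zeta V)=\int\zeta_c\,(\delta_{\mathrm{start}(c)}-\delta_{\mathrm{end}(c)})\,d\eta .$$
For $|V|\,dw$-a.e. $w$ there is a leaf through $w$ on which $\zeta$ is essentially equal to $\zeta(w)$. Since $|\operatorname{div}V|\,dw\ll|V|\,dw$, the endpoints of a.e. arc $c$ have this property. By $(*)$, the piece of $c$ at such an endpoint $w$ lies in the corresponding leaf. It has positive length, so $\zeta_c=\zeta(w)$. This proves (2.4).

**Step 3: necessity.** Assume (2.4). After an affine change of $\zeta$ we may suppose $1\le\zeta\le2$. Write $\operatorname{div}V=\beta|V|$. Let $\eta_1=\eta$, and let $\eta_2$ be a decomposition of $\zeta V$.

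Fix $\Delta$, and let $A$ be the union of its leaves. The union of the leaves meeting a given open set is $\sigma$-compact. Recording which discs of a countable base a leaf meets therefore defines a Borel map $\pi:A\to\{0,1\}^{\mathbb N}$ whose fibers are the leaves.

By $(*)$, each piece of $\eta_i$-a.e. curve is disjoint from $A$ or lies in one leaf. Disintegrate the measures induced by $\eta_1,\eta_2$ on the latter pieces with respect to $\pi$, using the common reference measure $\pi_\#(1_A|V|\,dw)$. On a.e. leaf $\Gamma$ we obtain measures $\eta_{i,\Gamma}$ on oriented subarcs. Parametrize $\Gamma$ by arc length and let
$$\rho_i=\int\pm1_c\,d\eta_{i,\Gamma}(c),$$
with the sign given by the orientation of $c$. Then $\rho_i'=\int(\delta_{\mathrm{start}}-\delta_{\mathrm{end}})\,d\eta_{i,\Gamma}$, where only endpoints in $\Delta$ count.

All pieces are oriented by $V$, so there is no cancellation in $\rho_i$. Apply uniqueness of disintegration to the restrictions to $A$ of $V$, $\zeta V$ and their divergences. This gives, on a.e. leaf,
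$$\rho_2=\zeta\rho_1,\qquad\rho_1'=\beta|\rho_1|,\qquad\rho_2'=\zeta\beta|\rho_1| .$$
So the $\rho_i$ are locally absolutely continuous, and $(\rho_2/\rho_1)'=0$ wherever $\rho_1\ne0$.

Suppose that $\eta_{1,\Gamma}$ gives positive mass to the pieces equal to all of $\Gamma$. Then $|\rho_1|$ is bounded away from zero, and $\zeta$ is essentially constant on $\Gamma$. This case covers $\eta$-almost all pieces which are leaves. By the last sentence of Step 1, $\zeta$ is essentially constant on a.e. curve. $\square$

## 5. The representation theorem

*Proof of Theorem A.* If (1.1) holds with the stated properties, the integral in (2.2) for $\zeta=Z_i$ is $\int Z_i\int(J_\ell\varphi)'\,ds\,dm=0$.

Conversely, let $S$ be $H$-minimal. Let $L(p)$ be the oriented horizontal line through $p$ with direction $Z(p)$. In a chart, apply Lemma 4.1 to $\chi V$, where $\chi\ge0$ is a smooth cutoff. It shows that $(Z_1,Z_2)$ is essentially constant on a.e. curve $c$.

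Approximating $g$ as in Step 1 of that lemma, we see that for a.e. $c$ the curve $\Psi\circ c$ is absolutely continuous, with derivative $D\Psi(c')$. By (2.3) this derivative is a positive multiple of $Z$. So $\Psi\circ c$ is a horizontal segment, and $L$ is essentially constant on $c$. The other implication of Lemma 4.1 now shows that
$$\zeta=b(L)\ \text{ satisfies (2.2) for every bounded Borel function }b.\tag{5.1}$$

Disintegrate $\sigma_H=\int\sigma_\ell\,dm(\ell)$ with respect to $L$, with $m$ finite. Since $|\alpha|\sigma_H\le\sigma$, both $\sigma_\ell$ and $\alpha\sigma_\ell$ are locally finite for a.e. $\ell$. Using a countable dense set of test functions in (5.1), we find that $\sigma_\ell'=\alpha\sigma_\ell$ as distributions on $\ell\cap U$. Thus $\sigma_\ell=J_\ell\,ds$, with $J_\ell$ locally absolutely continuous and $J_\ell'=\alpha J_\ell$. The rules lie in $S$ because $S$ is relatively closed.

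It remains to show that $J_\ell$ is quadratic on each rule. After a rotation it suffices to treat lines with $Z_2\neq0$. These have the form
$$\ell_\gamma:\quad x=\gamma'(y),\quad\tau=\gamma(y),\qquad\deg\gamma\le2 .$$
For a compact interval $I$ with rational endpoints, the set $\mathcal A_I=\{\gamma:\ell_\gamma(I)\subset S\}$ has countably many isolated points. A single line is $\sigma_H$-null, so we may discard all of them.

Let $\ell_\gamma(I)$ lie in a rule. There are then $\gamma_n\in\mathcal A_I$, numbers $\epsilon_n\to0$ and a polynomial $Q\ne0$ of degree at most two such that
$$\gamma_n=\gamma+\epsilon_nQ+o(\epsilon_n).$$
For a.e. line, and at a.e. point $p$ of its rules, the chart function $g$ has classical partial derivatives, and $\partial_1\Psi,\partial_2\Psi$ span $\nu^\perp$. Take such a $p$ in the interior of $\ell_\gamma(I)$.

Since $Z\in\nu^\perp$, the line is transversal at $p$ to a level surface of $w_1$ or of $w_2$, say of $w_1$. By the implicit function theorem, $\ell_{\gamma_n}(I)$ meets that level surface at points $p_n\in S$ with
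$$\epsilon_n^{-1}(p_n-p)\to Q'X_1+QT+cZ$$
for some $c\in\mathbb R$. As $\partial_2g$ exists, the limit is a multiple of $\partial_2\Psi$. Hence $\nu_1Q'+\nu_3Q=0$, which says that $dQ/ds=\alpha Q$. Therefore $Q/J_\ell$ is a nonzero constant on $I$. $\square$

## 6. Continuation of the rules

*Proof of Theorem B.* By (1.2), $\alpha\in L^2_{loc}(\sigma_H)$. So $J'^2/J$ is locally integrable on $\ell\cap U$ for a.e. $\ell$. An endpoint $s_0$ of a rule inside $U$ is a zero of $J$, and by this integrability it is not simple. Thus
$$J=A(s-s_0)^2,\qquad A>0,$$
on that rule. We call such an endpoint a *focus*. A rule has at most one focus, so in at least one direction it runs to the end of its chord.

Let $\kappa=J''/J$. Let $\mu^+$ be the measure on $U\times\mathbb S^1$ obtained by placing mass $J''$ at $(\text{focus},Z)$ for each rule that starts at a focus, and integrating in $m$. Define $\mu^-$ in the same way from the rules that end at a focus.

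Let $K\subset U$ be compact, and let $K'\subset U$ be a compact neighborhood of it. Every point of a rule in $K$ is an endpoint of a subsegment of that rule which lies in $K'$ and has a fixed length. Since $J$ is a nonnegative quadratic there,
$$|J'|+|J''|\le C\int_{\text{rule}\cap K'}J\,ds\qquad\text{on the part of the rule in }K.\tag{6.1}$$
Hence $\kappa\in L^1_{loc}(\sigma_H)$, and $\mu^\pm$ are locally finite. Integrating by parts on the rules gives, for bounded $b$ and $\psi\in C_c^\infty(U)$,
$$\int b(Z)\,\alpha\,Z\psi\,d\sigma_H=-\int b(Z)\,\kappa\,\psi\,d\sigma_H,\tag{6.2}$$
$$\int b(Z)\,\kappa\,Z\psi\,d\sigma_H=\int b(v)\,\psi(p)\,d(\mu^--\mu^+)(p,v).\tag{6.3}$$

**Step 1: in an intrinsic chart, $\mu^+=\mu^-$.** By (2.5) and (6.2), for test functions $\psi(y,\tau)$,
$$\int B\psi_\tau\,dy\,d\tau=\int u\,(\psi_y+f\psi_\tau)\,dy\,d\tau=\int Z_2^{-1}\alpha\,Z\psi\,d\sigma_H=-\int Z_2^{-2}\kappa\,\psi\,dy\,d\tau .$$
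Here $Z_2^{-1}$ is locally bounded. Otherwise segments of a fixed length in $S$ would converge to a segment in the direction $X_1$, which the graph cannot contain. Thus
$$B_\tau=Z_2^{-2}\kappa\in L^1_{loc}.\tag{6.4}$$

Let $\Phi\in C^1(\mathbb R)$ have compactly supported derivative. Then $\partial_\tau\Phi(B)=\Phi'(B)B_\tau$, and (5.1) gives $\partial_y\Phi(B)=-f\,\partial_\tau\Phi(B)$. Equality of the mixed derivatives of $\Phi(B)$ yields
$$0=\int\partial_\tau\Phi(B)\,(\psi_y+f\psi_\tau)\,dy\,d\tau=\int\Phi'(B)\,Z_2^{-2}\kappa\,Z\psi\,d\sigma_H .$$
Since $\Phi'$ is arbitrary, (6.3) gives $\mu^+=\mu^-$.

**Step 2: in a Euclidean chart where $S$ is area-stationary, each of $\mu^\pm$ is invariant under $v\mapsto-v$.** Let $R=(R_1,R_2,R_3)$ be the constant vector $\partial/\partial w_3$, and let $r=\theta(R)$. This is an affine function, and along a rule $2r'=R_1Z_2-R_2Z_1$. After rescaling $R$ we have $dw=\langle\nu,R\rangle\,d\sigma$. Therefore
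$$dw=\int j\,ds\,dm,\qquad j=2r'J-rJ' .$$
Differentiating, $j'=r'J'-rJ''$ and $j''=0$. So $j$ is affine and positive along a.e. rule in the chart. At a focus $j=0$ and $j'=-rJ''\neq0$. Thus $r<0$ at the foci where rules start, and $r>0$ at those where rules end. We may therefore work on a small disc on which $r$ is bounded away from zero. There only one of $\mu^\pm$, which we call $\mu$, can be nonzero.

A rule projects to a straight segment in $D$ with constant velocity $ae$, where $|e|=1$. Since $R$ is not horizontal, $a$ is bounded above and away from zero. Put $k=j'/(aj)$, which is locally integrable by (6.1). As $j$ vanishes at the foci and $j''=0$, integration by parts on the rules gives, for bounded $b$,
$$\operatorname{div}(b(e)\,e)=b(e)\,k,\tag{6.5}$$
$$\int b(e)\,k\;e\cdot\nabla\psi\,dw=-\int b(e)\,\psi\,\frac{|r|}{a^2}\,d\mu .\tag{6.6}$$

Regard $e$ as a complex number, and let $\partial,\bar\partial$ be the Wirtinger derivatives. For a complex-valued coefficient $b$, the divergence of $b$ times the vector $e$ is $\partial(be)+\bar\partial(b\bar e)$. Taking $b=e$ and $b=e^3$ in (6.5), we get
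$$\partial(e^2)=ke,\qquad\partial(e^4)+\bar\partial(e^2)=ke^3 .$$
Mollification of $e^2$ shows that $\partial(e^4)=2e^2\partial(e^2)$. Hence
$$\partial(e^2)=ke,\qquad\bar\partial(e^2)=-ke^3,\tag{6.7}$$
and $e^2\in W^{1,1}_{loc}$.

We now use area-stationarity to pass from $e^2$ to $e$. Consider the form
$$\tilde\lambda=\lambda-r^{-1}(R_1Z_1+R_2Z_2)\,\theta .$$
By $d\lambda=0$ and (2.2), its differential on $D$ is in $L^1_{loc}$. It annihilates $R$, so it can be read as a covector in the $w$-plane. Let $M_p$ be the projection along $R$ from the horizontal plane at $p$ to the $w$-plane. Then $\tilde\lambda$ corresponds to the vector $c_1e+c_2\,ie$, where
$$c_1=|M_p^{-1}e|,\qquad c_2=\langle M_p^{-1}e,M_p^{-1}(ie)\rangle/c_1 .$$
These functions are even in $e$, hence smooth in $(p,e^2)$. So $c_1$, $1/c_1$ and $c_2$ are locally bounded $W^{1,1}_{loc}$ functions of $w$.

By (6.5) and the product rule, $\operatorname{curl}(c_2\,ie)=\operatorname{div}(c_2e)$ is in $L^1_{loc}$. Hence so is $\operatorname{curl}(c_1e)$, and then so is $\operatorname{curl}e$. Thus $2\partial e=\operatorname{div}e+i\operatorname{curl}e$ belongs to $L^1_{loc}$. Writing $e=e^2\bar e$, we see that $\bar\partial e\in L^1_{loc}$ too.

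So $e\in W^{1,1}_{loc}$, and (6.7) gives, for $n\ge1$,
$$\partial(e^n)=\tfrac n2ke^{n-1},\qquad\bar\partial(e^n)=-\tfrac n2ke^{n+1}.$$
Consequently $\partial(ke^{n+1})+\bar\partial(ke^{n-1})=0$. By (6.6),
$$\int e^n\psi\,|r|a^{-2}\,d\mu=0\qquad\text{for all }n\ge1\text{ and all test functions }\psi .$$
In the variables $(w,e)$, the measure $|r|a^{-2}\mu$ is therefore the product of a measure in $w$ with arc length on the circle. Since $a$ is even in the direction, Step 2 follows.

**Step 3: conclusion.** Let $\mathcal F$ be the set of $(p,v)$ such that the half-chord issuing from $p$ in the direction $v$ lies in $S$. It is relatively closed in $U\times\mathbb S^1$. The measure $\mu^+$ is carried by $\mathcal F$, and $\mu^-$ by the image of $\mathcal F$ under $v\mapsto-v$. By Steps 1 and 2, both measures are carried by the intersection of these two sets.

Since $J''>0$ at each focus, it follows that for a.e. line the chord containing any of its rules lies in $S$. Hence a dense set of points of $S$ lie on chords contained in $S$. As $S$ is relatively closed, a passage to the limit gives the same for every point. $\square$

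## 7. Complete graphs over a plane

For $C^2$ surfaces we use the following description of characteristic points, due to [CHMY, §3]; see also [RR, §4]. Let $p$ be a characteristic point of a $C^2$ $H$-minimal surface.

- If $p$ is isolated, the surface is planar near $p$.
- Otherwise the characteristic locus near $p$ is a $C^1$ curve, and $Z$ has opposite limits at $p$ from its two sides. The surface contains two segments issuing from $p$ in these directions, transversally to the curve.

The next lemma adapts the argument of [CH] to continuous graphs.

**Lemma 7.1.** *Let $S$ be a continuous graph over a connected open subset $\Omega$ of a plane. If $S$ is a union of complete horizontal lines, then it is a plane or, up to a left translation and a rotation, one of the surfaces (1.3).*

*Proof.* Two lines in $S$ with non-parallel projections must meet. Three horizontal lines that meet pairwise are concurrent. Otherwise they would span the horizontal plane of each vertex of a triangle, whereas distinct points have distinct affine horizontal planes.

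Suppose the projections have at least three directions. Then three of the lines meet at a point $p$. The projection of any other line is non-parallel to two of theirs, so that line also passes through $p$. Thus $S$ lies in the horizontal plane of $p$. As $\Omega$ is open and $S$ is a union of lines through $p$, it is the whole plane.

Suppose there are at most two directions. In suitable affine coordinates, $\Omega=(A\times\mathbb R)\cup(\mathbb R\times A')$, with one term for each family. If $A$ and $A'$ were both nonempty and proper, both would be open, because $\Omega$ is. The graph function would then be affine in each variable on a rectangle. This would give a smooth surface consisting of characteristic points, contradicting $\theta\wedge d\theta\ne0$.

So one family covers $S$. Its lines lie in distinct planes parallel to a fixed plane $\Pi$, which contains the graph direction. Recall that left translations and rotations are affine.

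If $\Pi$ is not vertical, these motions reduce us to $\Pi=\{t=0\}$, with graph direction $\partial_x$. The horizontal lines in $\{t=c\}$ meet the $t$-axis, so $S=\{x=yG(t)\}$. If $\Pi$ is vertical, we may take $\Pi=\{y=0\}$. On the horizontal lines in $\{y=c\}$ the function $t+xy/2$ is constant, so $S=\{t=h(y)-xy/2\}$. $\square$

*Proof of Theorem C.* Let $\Sigma$ be the set of non-isolated characteristic points near which (2) holds. Near such a point $W$ is at most a constant times the distance from a $C^1$ curve, so (1.2) fails. Hence $\Sigma$ does not accumulate at points where (1) holds, and it is closed.

By Example 3.1, Theorem B applies to $S\setminus\Sigma$ in $U=\mathbb H^1\setminus\Sigma$. So each point of $S\setminus\Sigma$ lies on a chord contained in $S$. Let $\ell$ be the line of such a chord. Let $I\subset\ell$ be the maximal interval containing that chord in which the union of the chords contained in $S$ is dense. Then $I$ is closed and $I\subset S$.

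Suppose that $I$ has an endpoint $p$. Then $p\in\Sigma$, and $I$ contains non-characteristic points arbitrarily close to $p$. At these points $\ell$ has direction $\pm Z$. So the two segments issuing from $p$ lie on $\ell$. Take a point just beyond $p$ on one of them. It is a non-characteristic $C^2$ point, so the chord through it given by Theorem B lies on $\ell$ and reaches $p$. This contradicts the maximality of $I$.

Hence $\ell\subset S$. Since $S\setminus\Sigma$ is dense in the closed set $S$, the whole surface is a union of complete horizontal lines. Lemma 7.1 gives (1.3). The last assertion follows from Examples 3.1 and 3.2, once we note that the second surface in (1.3) is an entire graph along a direction in $\{y=0\}$ only if that direction is $\partial_t$. $\square$

## 8. Classification of entire intrinsic graphs

In this section primes denote derivatives in $y$.

*Proof of Theorem D.* Let $f\in C^0\cap W^{1,2}_{loc}$ be stationary. Then $Z_1$ satisfies (2.4). By Lemma 4.1, applied after a cutoff, so does $Z_2=\sqrt{1-Z_1^2}$. The graph is therefore $H$-minimal, and by Theorem B it is a union of complete horizontal lines.

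None of these lines has direction $X_1$, so they are lines $\ell_\gamma$, and (1.4) holds. If two of the polynomials agree at a point, so do their derivatives. Their difference thus has constant sign, and they form a covering chain.

Conversely, let $\mathcal C$ be a covering chain. Its closure is again one, so we assume that it is closed. Put $\xi=\int_0^1\gamma\,dy$. On $\mathcal C$ the map $\gamma\mapsto\xi$ is an isometry for the norm of $L^1(0,1)$, so its image is closed. The image has no gaps and is unbounded in both directions, since otherwise some open set would not be covered. Thus $\mathcal C$ is a Lipschitz curve $\{\gamma_\xi\}_{\xi\in\mathbb R}$. For a.e. $\xi$, the derivative $J=\partial_\xi\gamma_\xi$ is a nonzero nonnegative polynomial, and so $J'^2\le2JJ''$.

Two ordered polynomials which meet are tangent, so (1.4) defines a function $f$. It is continuous because $(y,\xi)\mapsto(y,\gamma_\xi(y))$ is proper and onto. This map is also locally Lipschitz and a.e. injective, with Jacobian $J>0$ a.e. Use it to define $u=J'/J$ and $B=\gamma''$ a.e. in the plane. Then $B$ is locally bounded, and $u\in L^2_{loc}$ because $J'^2/J\le2J''$. For a test function $\psi$,
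$$\int f\psi_\tau=\iint\gamma'\,\partial_\xi\big(\psi(y,\gamma_\xi)\big)\,d\xi\,dy=-\int u\psi,$$
$$\int f\,(\psi_y+f\psi_\tau+u\psi)=\iint\gamma'\,(J\psi)'\,dy\,d\xi=-\int B\psi .$$
Hence $f_\tau=u$ and $f_y=B-fu$, so $f\in W^{1,2}_{loc}$. The first variation is $\int Z_1\int(J\psi)'\,dy\,d\xi=0$.

The last assertion is Example 3.3. $\square$

*Proof of Theorem E.* By (1.1), (2.5) and (6.4),
$$dy\,d\tau=\int J\,dy\,dm,\qquad u=J'/J,\qquad B_\tau=J''/J\in L^1_{loc}.$$
Almost every rule is a complete line with $J>0$, or a half-line with a focus. Therefore the constant $\delta=2JJ''-J'^2$ is nonnegative, and it vanishes on the half-lines. This gives $2B_\tau-u^2=\delta/J^2\ge0$.

The tangent plane is spanned by the rule and by $J'X_1+JT=J'\partial_x+(J-yJ'/2)\partial_t$. The two components of this vector have Wronskian $-\delta/2$. So the tangent plane is constant along the rule exactly when $\delta=0$.

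Write $V\varphi=\varphi_y+f\varphi_\tau$. Differentiating the area twice gives
$$II(\varphi)=\int Z_2^3(V\varphi+u\varphi)^2+Z_1\,\partial_\tau(\varphi^2)=\int Z_2^3\big[(V\varphi+u\varphi)^2-B_\tau\varphi^2\big].$$
On each rule,
$$J(\varphi'+u\varphi)^2-J''\varphi^2=J\big(\varphi'+\tfrac u2\varphi\big)^2-\frac{3\delta}{4J}\varphi^2+\tfrac12(J'\varphi^2)' .$$
Since $J'$ vanishes at the foci,
$$II(\varphi)=\int Z_2^3\Big[\big(V\varphi+\tfrac u2\varphi\big)^2-\tfrac34(2B_\tau-u^2)\varphi^2\Big]dy\,d\tau .\tag{8.1}$$
Thus developable graphs are stable.

Now assume that $f$ is stable. Then (8.1) is nonnegative for every bounded compactly supported $\varphi$ such that $V\varphi:=\operatorname{div}(\varphi V)-u\varphi$ belongs to $L^2$. Indeed, the mollifications $\varphi_\epsilon$ converge boundedly a.e. Moreover $V\varphi_\epsilon-(V\varphi)_\epsilon\to0$ in $L^2$ by the commutator lemma [DL, Lemma II.1], which applies because $V\in W^{1,2}_{loc}$ and $\varphi\in L^\infty$.

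Suppose that $\delta>0$ on a set of lines of positive measure. Choose a subset $\mathcal K$ of positive measure on which the coefficients of $\gamma$ and $J$ are bounded and $\delta$ is bounded away from zero. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-1,1]$. Set $\varphi=\chi(y/\rho)J^{-1/2}$ where $L\in\mathcal K$, and $\varphi=0$ elsewhere. By (1.1), $V\varphi$ is the derivative of $\varphi$ along the rules, so $\varphi$ is admissible. We obtain
$$II(\varphi)=\int_{\mathcal K}Z_2^3\Big[\frac1\rho\int\chi'^2\,dy-\frac{3\delta}4\int\frac{\chi(y/\rho)^2}{J^2}\,dy\Big]dm .$$
This is negative for large $\rho$, a contradiction. $\square$

**Remark 8.1.** Under the hypotheses of the rigidity theorems in [NS] or [NSV] one has $u\in L^4_{loc}$, which excludes foci. Then $\delta=0$ forces $J$ to be constant, so $f$ is an affine function of $y$. In general there are non-planar developable solutions. For instance, the chain $\gamma_\xi=(y^3-(y-\xi)^3)/6$ gives the stable function $f=\frac12\big(y^2-|y^3-6\tau|^{2/3}\big)$.

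*Proof of Corollary F.* By Theorem C we may assume that $S=\{x=yG(t)\}$, with $G\in W^{1,2}_{loc}$ nondecreasing. This is the intrinsic graph of the function $f$ defined by the covering chain $\gamma_t=t+G(t)y^2/2$.

The variations $f+\epsilon\varphi$ are produced by the flow of $\varphi(y,\tau)X_1$, cut off in $x$. So $f$ is stable, and Theorem E gives
$$0=2B_\tau-u^2=\frac{2G'}{(1+y^2G'/2)^2}\quad\text{a.e.}$$
Hence $G$ is constant. $\square$

## References

[ABC] G. Alberti, S. Bianchini, G. Crippa, *Structure of level sets and Sard-type properties of Lipschitz maps*, Ann. Sc. Norm. Super. Pisa 12 (2013); *A uniqueness result for the continuity equation in two dimensions*, J. Eur. Math. Soc. 16 (2014).

[BSV] V. Barone Adesi, F. Serra Cassano, D. Vittone, *The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations*, Calc. Var. PDE 30 (2007).

[BB] S. Bianchini, P. Bonicatto, *A uniqueness result for the decomposition of vector fields in $\mathbb R^d$*, Invent. Math. 220 (2020).

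[BiG] S. Bianchini, N. Gusev, *Steady nearly incompressible vector fields in two-dimension: chain rule and renormalization*, Arch. Ration. Mech. Anal. 222 (2016).

[BoG] P. Bonicatto, N. Gusev, *On the structure of divergence-free measures on $\mathbb R^2$*, Adv. Calc. Var. 15 (2022).

[CH] J.-H. Cheng, J.-F. Hwang, *Properly embedded and immersed minimal surfaces in the Heisenberg group*, Bull. Austral. Math. Soc. 70 (2004).

[CHMY] J.-H. Cheng, J.-F. Hwang, A. Malchiodi, P. Yang, *Minimal surfaces in pseudohermitian geometry*, Ann. Sc. Norm. Super. Pisa 4 (2005).

[CHY1] J.-H. Cheng, J.-F. Hwang, P. Yang, *Existence and uniqueness for $p$-area minimizers in the Heisenberg group*, Math. Ann. 337 (2007).

[CHY2] J.-H. Cheng, J.-F. Hwang, P. Yang, *Regularity of $C^1$ smooth surfaces with prescribed $p$-mean curvature in the Heisenberg group*, Math. Ann. 344 (2009).

[DGNP] D. Danielli, N. Garofalo, D.-M. Nhieu, S. Pauls, *Instability of graphical strips and a positive answer to the Bernstein problem in the Heisenberg group $\mathbb H^1$*, J. Differential Geom. 81 (2009).

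[DL] R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[GaR] M. Galli, M. Ritoré, *Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\mathbb H^1$*, Adv. Math. 285 (2015).

[GP] N. Garofalo, S. Pauls, *The Bernstein problem in the Heisenberg group*, arXiv:math/0209065.

[GiR] G. Giovannardi, M. Ritoré, *The Bernstein problem for $(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler Heisenberg groups*, Commun. Contemp. Math. 26 (2024).

[HRR] A. Hurtado, M. Ritoré, C. Rosales, *The classification of complete stable area-stationary surfaces in the Heisenberg group $\mathbb H^1$*, Adv. Math. 224 (2010).

[JOP] P.-E. Jabin, F. Otto, B. Perthame, *Line-energy Ginzburg–Landau models: zero-energy states*, Ann. Sc. Norm. Super. Pisa 1 (2002).

[MSV] R. Monti, F. Serra Cassano, D. Vittone, *A negative answer to the Bernstein problem for intrinsic graphs in the Heisenberg group*, Boll. Unione Mat. Ital. 1 (2008).

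[Mo] R. L. Moore, *Concerning triods in the plane and the junction points of plane continua*, Proc. Nat. Acad. Sci. USA 14 (1928).

[NS] S. Nicolussi, F. Serra Cassano, *The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group*, Calc. Var. PDE 58 (2019).

[NSV] S. Nicolussi Golo, F. Serra Cassano, M. Vedovato, *The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg group*, arXiv:2508.13717.

[Ri] M. Ritoré, *Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\mathbb H^1$ with low regularity*, Calc. Var. PDE 34 (2009).

[RR] M. Ritoré, C. Rosales, *Area-stationary surfaces in the Heisenberg group $\mathbb H^1$*, Adv. Math. 219 (2008).

[Sm] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows*, St. Petersburg Math. J. 5 (1994).
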